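# Bessel potentials on balls: hitting distributions, Green functions, and positivity for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byczkowski, Małecki and Ryznar computed the Poisson kernel and Green function of a half-space for $(m^2-\Delta)^s$, $0<s<1$, and noted that no formulas were known for balls. We compute the Green function of a ball in every dimension and for every $s>0$. For $0<s<1$ we also compute the Poisson kernels of the ball and of its exterior. We then prove that the Green operator of a ball preserves positivity for every order and every mass. This extends Boggio's theorem from $m=0$ to all $m>0$.

## 1. Introduction

Let $d\ge1$, $m>0$, $s>0$ and $L=m^2-\Delta$. In the notation of [BMR], $\alpha=2s$ and the mass parameter is $m^{2s}$. Write $B_R=\{|x|<R\}$ and $B=B_1$.

Let $\widetilde H^s(D)$ be the space of functions in $H^s(\mathbb R^d)$ that vanish off $D$, with the energy norm $\|L^{s/2}v\|_2$. The Green operator $G_D:L^2\to\widetilde H^s(D)$ is defined by
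$$\langle L^{s/2}G_Df,L^{s/2}v\rangle=\langle f,v\rangle,\qquad v\in\widetilde H^s(D).$$
For $s<1$, the operator $-L^s$ generates the relativistic stable process killed at rate $m^{2s}$. The Poisson kernel $P_D(x,\cdot)$ is the density of its position on first leaving $D$.

### Previous results

* For $0<s<1$, [BMR] gives $P_D$ and $G_D$ for half-spaces. The sequel [BMR2] describes $P_D$ for intervals and strips through spheroidal wave functions.
* On an interval, Belward diagonalised convolution with the kernel of $L^{-s}$, $0<s<1$, by spheroidal functions. Atas and Bogomolny [AB] present this solution and relate the problem to Painlevé III.
* For $m=0$, the hitting distributions of balls are due to M. Riesz and to [BGR], and [DKK] gives a diagonalisation by Jacobi polynomials. The Green function is given by Boggio's positive formula, proved for all real $s>0$ in [DG, AJS].
* For $m>0$ and $s>1$, positivity on balls is known for integer $s$ and small $mR$ [GS]. For fourth-order operators it is also known in dimension one and for radial data [LW].

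I know of no earlier formulas for balls when $d\ge2$, $m>0$ and $s\notin\mathbb N$. Nor do I know an unrestricted positivity theorem, even for $(m^2-\Delta)^2$ on a disc.

### New results

Fix $a>-1$ and put $p(x)=1-|x|^2$. Given a homogeneous harmonic polynomial $Y$ of degree $\ell$, put $\nu=\ell+d/2-1$ and consider the generalised spheroidal equation
$$t(1-t)S''+[\nu+1-(\nu+a+2)t]S'+\Big[\gamma-\frac{m^2}4(1-t)\Big]S=0.\tag{1}$$
For a discrete set of $\gamma$ it has an entire solution with $S(1)=1$. By Lemma 1 below, these solutions give a real orthonormal basis
$$\phi_j(x)=Y_j(x)S_j(|x|^2)\quad\text{of }L^2(B,p^a\,dx).$$
Put $c_a=4^a\Gamma(1+a)$ and $F_j(t)=t^{-\nu_j-1}S_j(t)^{-2}$. With any integer $n>a$, define
$$\Lambda_j=\frac{(-1)^nc_a}{\Gamma(n-a)}\int_1^\infty(t-1)^{n-a-1}F_j^{(n)}(t)\,dt,\qquad Q_j(t)=\int_t^\infty\frac{F_j(v)\,dv}{(v-1)^{a+1}}.$$
For $0<|a|<1$ and $|x|<1<|y|$, set
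$$\Pi_a(x,y)=\frac{c_a}{|\Gamma(-a)|}\,(1-|x|^2)^a\sum_j\frac{Q_j(|y|^2)}{\Lambda_j}\,\phi_j(x)\phi_j(y).$$

**Theorem A.** *Let $d\ge1$ and $m>0$.*

*(i) For every $s>0$, taking $a=s$,*
$$G_B(x,y)=(1-|x|^2)^s(1-|y|^2)^s\sum_j\frac{\phi_j(x)\phi_j(y)}{\Lambda_j}.$$
*Applied termwise to any $f\in L^2(B)$, the series converges in $H^s(\mathbb R^d)$.*

*(ii) For $0<s<1$ and $|x|<1<|y|$,*
$$P_B(x,y)=\Pi_s(x,y),\qquad P_{\mathbb R^d\setminus\overline B}(y,x)=\Pi_{-s}(x,y).$$
*The sums converge absolutely, uniformly in $x$ and locally uniformly in $y$.*

Other radii follow by scaling. As in [BMR], the exact formulas concern $L^s$, that is, killing rate $m^{2s}$.

The sign of $G_B$ is not visible from the series. For $s\le1$ it follows from the classical maximum principle, which is unavailable for $s>1$.

**Theorem B.** *Let $d\ge1$, $m>0$, $s>1$ and $0<R<R'$. If $0\le f\in L^2(B_R)$ and $f\ne0$, then*
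$$0<G_{B_R}f\le G_{B_{R'}}f\le L^{-s}f\qquad\text{a.e. in }B_R.$$

### Methods

Theorem A uses Slepian's idea of a commuting differential operator [Sl].

For Theorem B we factor $L^{-s}$ along concentric balls, in the spirit of Krein, Gelfand–Levitan and Hadamard's variational formula. A Darboux transformation takes the order $s$ to $s+1$. We show that its kernel is completely monotone in the squared angular momentum, as in the Hartman–Watson theorem for Bessel functions.

The main new ingredient is Lemma 3. The system studied there is of Painlevé type (compare [AB, FW]), and Lemma 4 is an isomonodromy argument. No results from Painlevé theory are assumed.

## 2. Proof of Theorem A

Let $\mathcal D=pL+2(a+1)x\cdot\nabla$ and $\mathcal N=\mathcal D-\Delta_\theta$, where $\Delta_\theta$ is the spherical Laplacian. For $\phi=Y\,S(|x|^2)$, equation (1) is equivalent to
$$\mathcal D\phi=(4\gamma+2(a+1)\ell)\phi.$$

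**Lemma 1.** *The basis $(\phi_j)$ exists and consists of eigenfunctions of $\mathcal N$, with eigenvalues $\omega_j$. The eigenvalue counting function grows polynomially, and $\|\phi_j\|_{C(\overline B)}$ grows polynomially in $\omega_j$. The coefficients of any $f\in C^\infty(\overline B)$ decay faster than every power of $\omega_j$. Each $S_j$ is increasing on $[1,\infty)$.*

*Proof.* The operator $\mathcal N_0=\mathcal N-m^2p$ is symmetric on $C^\infty(\overline B)$ for the weight $p^a$. It acts on the orthogonal polynomials of degree $N$ as multiplication by $N(N+d+2a)$ [DX, §5.2].

Multiplication by $p$ changes this degree by at most two, so it is bounded on each $\operatorname{dom}\mathcal N_0^k$. Hence $\mathcal N$ has compact resolvent and $\operatorname{dom}\mathcal N^k=\operatorname{dom}\mathcal N_0^k$, with equivalent norms.

By Markov's inequality, each $C^i(\overline B)$ norm of a polynomial of degree $N$ is at most $C(1+N)^C$ times its $L^2(p^a)$ norm. Thus
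$$C^\infty(\overline B)\subset\operatorname{dom}\mathcal N^k\subset C^i(\overline B)$$
continuously when $k$ is large. This proves the growth and decay assertions.

By rotation invariance, the eigenfunctions can be chosen of the form $Y\,S(|x|^2)$. Then $S$ is smooth at the regular singular points $0$ and $1$ of (1), so it is entire. The exponents at $1$ are $0$ and $-a<1$, so $S(1)\ne0$.

Multiplying (1) by $t^\nu(1-t)^aS$ and integrating over $(0,1)$ shows that $\gamma>0$. For $t>1$,
$$\big(t^{\nu+1}(t-1)^{a+1}S'\big)'=t^\nu(t-1)^a\Big[\gamma+\frac{m^2}4(t-1)\Big]S.\tag{2}$$
With $S(1)=1$, this shows that $S$ increases. ∎

Solutions of (1) behave at infinity like a power of $t$ times $e^{\pm m\sqrt t}$. So $S_j$ is a growing solution, and $F_j$ and its derivatives decay rapidly.

**Lemma 2.** *For $a>-1$, the distribution $\Psi_j=L^a(p_+^a\phi_j)$ satisfies*
$$\Psi_j=\Lambda_j\phi_j\ \text{ in }B,\qquad \Psi_j(y)=\frac{c_a}{\Gamma(-a)}Q_j(|y|^2)\phi_j(y)\ \text{ for }|y|>1.$$

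*Proof.* We drop the index $j$. The transpose of $\mathcal D$ is $\mathcal D^tv=L(pv)-2(a+1)\nabla\cdot(xv)$. As distributions on $\mathbb R^d$,
$$\mathcal D^t(p_+^a\phi)=m^2p_+^{a+1}\phi-\nabla\cdot(p_+^{a+1}\nabla\phi)=p_+^a\mathcal D\phi.$$
The Fourier transform turns $L^a\mathcal D^t$ into $M^{a+1}+\nabla\cdot M^{a+1}\nabla$, where $M=m^2+|\xi|^2$. This operator is formally symmetric, so $L^a\mathcal D^t=\mathcal DL^a$.

By rotation invariance, $\Psi=Y\,\psi(|x|^2)$ off the origin. The commutation relation shows that $\psi$ solves (1) in the sense of distributions, including across $t=1$.

On an interval $(1-\delta,\infty)$ where $S>0$, put $\tau=t-1$ and $\zeta=t^{\nu+1}S^2(\psi/S)'$. Equation (1) becomes
$$\tau\zeta'+(a+1)\zeta=0.$$
So $\zeta$ is homogeneous of degree $-a-1$ in $\tau$. We identify it from its leading singularity.

Let $e_b=\tau_+^b/\Gamma(b+1)$, continued analytically in $b$. Then $e_b'=e_{b-1}$, and $\widehat{e_b}(\eta)=(i\eta)^{-b-1}$ for $\eta\neq0$. The function $p_+^a\phi$ is conormal to the sphere, with leading symbol $Y\,\Gamma(1+a)(-i\eta)^{-a-1}$ in the variable $\tau$.

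A pseudodifferential operator multiplies the leading symbol of a conormal distribution by its own principal symbol [Hö, Theorem 18.2.12]. Here the factor is $|2\eta|^{2a}$, and the product is $-c_aY(i\eta)^{a-1}$. The remainder has a symbol of order $a-2$. Therefore
$$\psi+c_ae_{-a}\in H^{1-a}_{\rm loc},\qquad \zeta+c_ae_{-a-1}\in H^{-a}_{\rm loc}.$$

A homogeneous distribution of degree $-a-1$ has Fourier transform $C_\pm|\eta|^a$ on the two half-lines. It lies in $H^{-a}_{\rm loc}$ only if it is zero. Hence
$$(\psi/S)'=-c_aF\,e_{-a-1}.$$
The kernel of $L^a$ decays exponentially, so $\psi/S\to0$ at infinity. Integrating from infinity gives both formulas. The first extends to all of $B$ by uniqueness for (1) and smoothness of $\Psi$ in $B$. ∎

*Proof of Theorem A(i).* We have $v_j=p_+^s\phi_j\in\widetilde H^s(B)$. Since $C_c^\infty(B)$ is dense in this space, Lemma 2 gives
$$\langle L^{s/2}v_j,L^{s/2}v\rangle=\Lambda_j\langle\phi_j,v\rangle,\qquad v\in\widetilde H^s(B).$$
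Thus $\Lambda_j>0$, and the functions $\Lambda_j^{-1/2}v_j$ are orthonormal for the energy. They are complete, because the span of the $\phi_j$ is dense in $C(\overline B)$ by Lemma 1. Expanding $G_Bf$ in this basis proves (i). ∎

*Proof of Theorem A(ii).* We first bound $\Lambda_j$ from below. For $a=s$, the inequality $F_j\le t^{-1/2}$ gives
$$\Lambda_j=\frac{s\,c_s}{\Gamma(1-s)}\int_1^\infty\frac{1-F_j(t)}{(t-1)^{1+s}}\,dt\ge c>0.$$
For $a=-s$, equation (2) gives $S_j'/S_j\le C(1+\gamma_j)$ on $[1,2]$. So $F_j\ge e^{-C(1+\omega_j)(t-1)}$ there, and $\Lambda_j\ge c(1+\omega_j)^{-s}$.

Let $k_a$ be the convolution kernel of $L^a$. For $|y|>1$, the numbers $\Psi_j(y)$ are the coefficients of $k_a(\cdot-y)\in C^\infty(\overline B)$. The stated convergence now follows from Lemma 1.

The process generated by $-L^s$ is Brownian motion subordinated by an $s$-stable subordinator, killed when the subordinator exceeds an independent exponential variable of rate $m^2$. Its hitting distributions are therefore dominated by those of the isotropic stable process. In particular they do not charge the sphere [BGR].

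The Lévy density is $-k_s$, so the Ikeda–Watanabe formula [IW] reads $P_B(\cdot,y)=-G_B[k_s(\cdot-y)]$. By (i) and Lemma 2, this equals $\Pi_s(\cdot,y)$. Both sides are continuous in $B$.

Now take $a=-s$, and let $\sigma_y$ be the hitting distribution of $\overline B$ from $y$. The function $\Psi_j$ is the potential of a function supported in $\overline B$. The strong Markov property gives
$$\Psi_j(y)=\int\Psi_j\,d\sigma_y=\Lambda_j\int\phi_j\,d\sigma_y.$$
So $\sigma_y$ and $\Pi_{-s}(x,y)\,dx$ give the same integral to every $\phi_j$, and they coincide. ∎

## 3. A system of Riccati equations

In Sections 3–6 we scale so that $m=1$. Let $s,\nu>0$, and put $z=\nu^2$ and $D=r\,d/dr$.

We use the following properties of complete Bernstein functions (CBFs) [SSV, Chapters 6–7].

* They form a convex cone containing $\sqrt z$ and $z/(z+c)$ for $c>0$.
* The cone is closed under composition and finite pointwise limits.
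* If $f,g$ are nonzero CBFs, then so are $z/f$ and $fg/(f+g)$.
* If $f$ is a CBF, then $e^{-f}$ is completely monotone.

**Lemma 3.** *Write $\Sigma=h_++h_-$ and $\varepsilon=\min(s,1)$. The system*
$$\pm Dh_\pm+h_\pm^2+2sh_\pm=\Phi:=z+2s\,\frac{h_+h_-+z}{\Sigma}+\frac{r^2\Sigma}{\Sigma+2s}\tag{3}$$
*has a solution on $(0,\infty)$ satisfying, for some $c,C>0$,*
$$\max(\nu,cr)\le h_\pm\le\nu+r+Cr^\varepsilon,\tag{4}$$
*and $h_\pm=r+O(1)$ at infinity. For each fixed $r$, the functions $z\mapsto h_\pm(r)$ are CBFs.*

*Proof.* **An invariant set.** Let $C=\max(1,1/\nu)$ and $A=r+Cr^\varepsilon$. Let $\mathcal X$ be the set of continuous pairs satisfying (4). The identity
$$\frac{h_+h_-+z}\Sigma=\nu+\frac{(h_+-\nu)(h_--\nu)}\Sigma$$
shows that, on $\mathcal X$,
$$z+2s\nu+\frac{\nu r^2}{\nu+s}\le\Phi\le z+2s\nu+sA+r^2.$$
For a given pair in $\mathcal X$, consider the two scalar equations
$$\pm Dg_\pm+g_\pm^2+2sg_\pm=\Phi.\tag{5}$$
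Both $\nu$ and $cr$ are subsolutions, if $c\le1$ is small enough in terms of $s,\nu$. The function $\nu+A$ is a supersolution, because
$$-DA+A^2+(2\nu+s)A\ge r^2+2Cr^\varepsilon(r+\nu)-r\ge r^2.$$

Solve the plus equation forward from $r_0=1/n$, and the minus equation backward from $r_0=n$, with initial value $\nu+r_0$. The solutions stay between the barriers.

The difference $w$ of a subsolution and a supersolution, both comparable to $1+r$, satisfies $\pm Dw+Mw\le0$ with $M(r)\ge c'(1+r)$. Initial differences are thus damped by a positive power of $r_0$ as $r_0\to0$, and exponentially as $r_0\to\infty$. It follows that the solutions converge as $n\to\infty$, and that comparison holds for such sub- and supersolutions on $(0,\infty)$. The limits define a map $\mathcal T:\mathcal X\to\mathcal X$.

**Contraction.** Give $\mathcal X$ Thompson's metric $\max_\pm\sup_r|\log(h_\pm/\tilde h_\pm)|$, which is complete. If two pairs are at distance $\log b$, then $\tilde\Phi\le b\Phi$, term by term.

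There is $\theta\in(0,1]$ such that $g_\pm^2\ge\theta\Phi$, uniformly on $\mathcal X$. Put $\hat b=b^{1/(1+\theta)}$. The left side of (5), evaluated at $\hat bg_\pm$, is
$$\hat b\Phi+\hat b(\hat b-1)g_\pm^2\ge\hat b\big(1+\theta(\hat b-1)\big)\Phi\ge b\Phi\ge\tilde\Phi.$$
By comparison, $\tilde g_\pm\le\hat bg_\pm$, and the same holds with the pairs exchanged. So $\mathcal T$ is a contraction. Its fixed point solves (3).

**Dependence on $z$.** Start the iteration at $h_\pm=\sqrt z+r$. If $h_\pm(r)$ are CBFs for every $r$, then so is $\Phi(r)$.

The initial value problems for (5) are limits of the one-step scheme
$$g\longmapsto\frac{g}{1+2s\delta+\delta g}+\delta\Phi,$$
with step $\delta\to0$ in the variable $\pm\log r$. This scheme preserves CBFs, and the initial value $\sqrt z+r_0$ is a CBF. Hence all iterates of $\mathcal T$ are CBFs, and so is their limit.

**Behaviour at infinity.** By (4), $\Phi=r^2+O(r)$ for $r\ge1$. So $w=h_\pm-r$ satisfies $w=O(r)$ and
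$$\pm w'+\frac{h_\pm+r+2s}{r}\,w=O(1).$$
The coefficient of $w$ is at least $1$. Integrating from $1$ for the plus sign, and from infinity for the minus sign, gives $w=O(1)$. ∎

Now define
$$u=\frac{2s}{\Sigma+2s},\qquad q=\Phi+s^2-r^2,\qquad V=\frac{q-1/4}{r^2},$$
$$b_0=r(1-u),\qquad b_1=ru,\qquad \mu=\nu+s.$$
The difference of the two equations (3) gives $Du=(h_+-h_-)u$. Their sum then gives
$$2uD^2u-(Du)^2=4(q+r^2)u^2-4s^2.$$
The definition of $\Phi$ can be rewritten as
$$q=\frac{s^2}u+\frac z{1-u}-r^2u-\frac{(Du)^2}{4u(1-u)}.$$
Together, these show that $w=1-u$ satisfies $2wD^2w-(Dw)^2=4qw^2-4z$. This equation and (3) say, respectively, that
$$\begin{aligned}
\chi_\pm&=b_0^{1/2}\exp\Big(\pm\nu\int_1^r\frac{dt}{b_0(t)}\Big)&&\text{solve }y''=Vy,\\
y_\pm&=r^{1/2}\exp\Big(\pm\int_1^r(h_\pm(t)+s)\frac{dt}t\Big)&&\text{solve }y''=(V+1)y.
\end{aligned}\tag{6}$$
Moreover $\chi_+\chi_-=b_0$, and $y_+y_-$ is a constant multiple of $b_1$. Lemma 3 gives
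$$\begin{aligned}
&q=\mu^2+O(r^\varepsilon),\quad u=s/\mu+O(r^\varepsilon),\quad b_1'\to s/\mu&&(r\to0),\\
&q=O(1),\quad b_1\to s,\quad b_1'=O(1/r)&&(r\to\infty).
\end{aligned}\tag{7}$$
In particular $|V|\le C/r^2$. At zero, $\chi_+$ and $y_+$ are asymptotic to positive multiples of $r^{\mu+1/2}$.

## 4. Factorisation of the radial Green operator

Let $H_s$ be the Friedrichs extension of $-d^2/dr^2+V$ in $L^2(0,\infty)$. Its form is $\int\chi_+^2|(f/\chi_+)'|^2$, so $H_s\ge0$. Since $\chi_+\notin L^2$, zero is not an eigenvalue.

The regular solution of $y''=(V-\lambda)y$ is $\varphi_s(r,\lambda)=c\,\chi_+(r)w(r,\lambda)$, where $c>0$ and
$$w(r,\lambda)=1-\lambda\int_0^r\chi_+(t)^{-2}\int_0^t\chi_+(v)^2w(v,\lambda)\,dv\,dt.$$
It is entire in $\lambda$, and
$$|\varphi_s(r,k^2)|\le C_R\,\varphi_s(r,0)\,e^{r|\operatorname{Im}k|},\qquad r\le R,\ k\in\mathbb C.\tag{8}$$
For $r|k|\le1$ this follows by iterating the integral equation. For larger $r$, use Gronwall's inequality and $|k|^{-1}\int_{1/|k|}^\infty|V|\le C$.

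**Lemma 4.** *For a suitable $c>0$, the transform $\mathcal U_sg(k)=\int_0^\infty g(r)\varphi_s(r,k^2)\,dr$ is unitary from $L^2(0,\infty)$ onto $L^2(\rho_s)$, where*
$$d\rho_s=k^{2\nu+1}(1+k^2)^s\,dk,\qquad k>0.$$
*It takes $H_s$ to multiplication by $k^2$. Locally uniformly in $r>0$,*
$$\varphi_s(r,-\kappa^2)\sim(2\pi)^{-1/2}\kappa^{-\nu-s-1/2}e^{\kappa r}\qquad(\kappa\to\infty).\tag{9}$$

*Proof.* Write $\varphi=\varphi_s$ and $\lambda=-\kappa^2$. Since $V$ is integrable at infinity, there is a Jost solution $j(r,\kappa)\sim e^{-\kappa r}$. It is analytic for $\operatorname{Re}\kappa>0$ and continuous up to $i\mathbb R\setminus\{0\}$. We compute $W(\kappa)=j\varphi'-j'\varphi$.

The operator
$$\mathcal R_\lambda b=\tfrac12b'''-2(V-\lambda)b'-V'b$$
annihilates products of solutions of $y''=(V-\lambda)y$. By (6), $\mathcal R_0b_0=\mathcal R_{-1}b_1=0$. Since $b_0+b_1=r$, the function
$$b=b_0+\frac\lambda{1+\lambda}b_1=r-\frac{b_1}{1-\kappa^2}$$
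satisfies $\mathcal R_\lambda b=2\lambda$.

For a family of solutions $y$, put $\mathcal My=\kappa\partial_\kappa y-by'+\frac12b'y$. Direct differentiation gives
$$(\partial_r^2-V+\lambda)\mathcal My=(\mathcal R_\lambda b-2\lambda)y=0.$$
Take $0<\kappa<1$. Using (7) to compare leading terms at zero and at infinity, we obtain
$$\mathcal M\varphi=\Big(-\mu+\frac s{1-\kappa^2}\Big)\varphi,\qquad \mathcal Mj=\Big(\frac12-\frac{s\kappa}{1-\kappa^2}\Big)j.$$
Here the Jost asymptotics may be differentiated in $\kappa$ by Cauchy's estimates.

The operator $b\partial_r-b'/2$ acts on $(y,y')$ by a traceless matrix. Hence $\kappa\partial_\kappa W$ is $W$ times the sum of these two factors:
$$\kappa\,\partial_\kappa W=\Big(\frac12-\nu-\frac{s\kappa}{1+\kappa}\Big)W.$$
For $\kappa>0$ we have $\varphi\ge c\chi_+$, so $\varphi$ is a positive growing solution and $W>0$. We may therefore choose $c$ so that
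$$W(\kappa)=\sqrt{2/\pi}\,\kappa^{1/2-\nu}(1+\kappa)^{-s}.$$
By analyticity, this holds throughout the right half-plane.

By Weyl–Titchmarsh theory for a singular endpoint [KST], the transform defined by a real entire regular solution is unitary onto $L^2$ of a scalar spectral measure. The resolvent kernel is $\varphi(r_<)j(r_>)/W$. At $\kappa=-ik$ we have $\operatorname{Im}(j/W)=k\varphi/|W|^2$. Stone's formula thus gives the measure
$$\frac{2k^2\,dk}{\pi|W(-ik)|^2}=d\rho_s.$$

Finally, let $\kappa\to\infty$ with $r$ in a compact subset of $(0,\infty)$. Then $j\sim e^{-\kappa r}$ and $j'/j\sim-\kappa$. The function $g=\varphi'/\varphi$ satisfies $g'+g^2=\kappa^2+V$ and $g\ge\chi_+'/\chi_+$, so $g\sim\kappa$ by comparison. Now $W=j\varphi\,(g-j'/j)$ gives (9). ∎

For $s=0$, put $V=(z-\frac14)/r^2$ and $\varphi_0(r,k^2)=r^{1/2}k^{-\nu}J_\nu(kr)$. Then $\mathcal U_0$ is the Hankel transform, and (8) and Lemma 4 are classical.

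Let $PW_R$ be the set of even entire functions with $|F(k)|\le Ce^{R|\operatorname{Im}k|}$ for some $C$.

**Lemma 5.** *For $s\ge0$, $\mathcal U_s$ maps $L^2(0,R)$ onto $PW_R\cap L^2(\rho_s)$.*

*Proof.* One inclusion follows from (8). For the other, let $F\in PW_R\cap L^2(\rho_s)$.

By the energy estimate for the form of $H_s$, the operator $\cos(t\sqrt{H_s})$ has propagation speed one. The function $F$ is bounded on $\mathbb R$, and its Fourier transform is supported in $[-R,R]$. Mollifying that transform and passing to the limit shows that $F(\sqrt{H_s})$ enlarges supports by at most $R$.

Choose $0\le g_n\in C_c(0,1/n)$ with $\mathcal U_sg_n(0)=1$. By the integral equation for $w$ and by (8), $\mathcal U_sg_n\to1$ pointwise and boundedly on $\mathbb R$. The functions $F(\sqrt{H_s})g_n$ are supported in $[0,R+1/n]$ and converge in $L^2$ to $\mathcal U_s^{-1}F$. ∎

Let $G^s_R$ be the Green operator of the form $\|(1+H_0)^{s/2}v\|^2$, restricted to functions supported in $[0,R]$. Define a contraction $\mathcal K_s$ on $L^2(0,\infty)$ by
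$$\mathcal K_s^*=\mathcal U_0^{-1}\mathcal U_s.$$
By Lemmas 4 and 5, $\mathcal K_s^*$ maps $L^2(0,R)$ isometrically onto this energy space. Testing against $\mathcal K_s^*g$, $g\in L^2(0,R)$, gives
$$G^s_R=\mathcal K_s^*\,\mathbf 1_{(0,R)}\,\mathcal K_s,\qquad 0<R\le\infty.\tag{10}$$

**Lemma 6.** *For $s>0$ we have $\mathcal K_{s+1}=\mathcal J_s\mathcal K_s$, where $\mathcal J_s$ is the contraction*
$$\mathcal J_sg(r)=\int_0^r\Big(\frac tr\Big)^{s+1/2}\exp\Big(-\int_t^rh_+(v)\frac{dv}v\Big)g(t)\,dt.\tag{11}$$

*Proof.* The kernel is $y_+(t)/y_+(r)\le e^{-c(r-t)}$, so $\mathcal J_s$ is bounded. Both $\mathcal J_s$ and its adjoint are injective. The kernel of $\mathcal J_s^*\mathcal J_s$ is
$$y_+(r)y_+(t)\int_{\max(r,t)}^\infty y_+^{-2},$$
which is the kernel of $(1+H_s)^{-1}$. By polar decomposition, $\mathcal U_s\mathcal J_s^*$ is unitary onto $L^2(\rho_{s+1})$.

The function $\mathcal J_s^*g$ vanishes on $(R,\infty)$ if and only if $g$ does. By Lemma 5, the unitary operator $\mathcal U_{s+1}^{-1}\mathcal U_s\mathcal J_s^*$ therefore maps each $L^2(0,R)$ onto itself. So it is multiplication by a function $e$ with $|e|=1$.

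Evaluating the transforms of compactly supported functions at $k=0$ gives
$$e\,\varphi_{s+1}(\cdot,0)=\mathcal J_s\varphi_s(\cdot,0)>0.$$
Hence $e=1$ and $\mathcal U_{s+1}=\mathcal U_s\mathcal J_s^*$. ∎

## 5. Proof of Theorem B for $d\ge2$

We now vary $z=\nu^2$. Call a uniformly bounded family $T(z)$, $z>0$, of operators on $L^2(0,\infty)$ *completely monotone* (CM) if
$$\sum_{i=0}^n(-1)^i\binom ni T(z+i\delta)$$
preserves positivity for all $n\ge0$ and $z,\delta>0$. Equivalently, $\langle T(z)f,g\rangle$ is completely monotone whenever $f,g\ge0$.

This property is preserved by adjoints, positive mixtures and bounded weak limits. By the discrete Leibniz rule, it is also preserved by products.

**Lemma 7.** *The family $\mathcal K_s(z)$ is CM for every $s>0$.*

*Proof.* First let $0<s\le1$. The operator $H_0$ is the form sum of the Bessel operator of order zero and $z/r^2$. By the Trotter–Kato formula, $e^{-tH_0}$ is CM. By subordination, so is $e^{-t(1+H_0)^s}$. Trotter's formula and monotone convergence of forms then show that
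$$G^s_R=\lim_{n\to\infty}\big((1+H_0)^s+n\mathbf 1_{(R,\infty)}\big)^{-1}$$
is CM.

Let $f\ge0$. By (10), the entire functions $\mathcal U_0G_R^sf$ and $\mathcal U_s(\mathbf 1_{(0,R)}\mathcal K_sf)$ coincide. Evaluate them at $k=i\kappa$. By (8), the interval $(0,R/2)$ contributes $O(e^{\kappa R/2})$ to each. On $(R/2,R)$ we use (9) and $G_R^sf\ge0$. At every Lebesgue point $R$ of $\mathcal K_sf$, this gives
$$\mathcal K_sf(R)=\lim_{\kappa\to\infty}\kappa^{s+1}\int_0^Re^{-\kappa(R-r)}\,G^s_Rf(r)\,dr.$$
Each finite difference involves only finitely many values of $z$. Hence $\mathcal K_s$ is CM.

By Lemma 3, the kernel in (11) is completely monotone in $z$ for every $s>0$. Lemma 6 and induction finish the proof. ∎

Extend a CM family to $z=0$ by its strong limit, which exists by monotonicity.

**The value $z=0$.** For $d=2$ we must check that the limit of $G_R^s(z)$ is the Green operator for $\nu=0$. Write $A_\nu=1+H_0$. The kernel of $A_\nu^{-1}$ is $\sqrt{rt}\,I_\nu(r_<)K_\nu(r_>)$. It converges monotonically as $\nu\downarrow0$, so $A_\nu^{-b}\to A_0^{-b}$ strongly for every $b\ge0$.

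Let $v_\nu=G^s_R(\nu^2)f\to v$. Since $\|A_\nu^{s/2}v_\nu\|\le\|f\|$, weak compactness gives $v\in\operatorname{dom}A_0^{s/2}$. Also, $v$ is supported in $[0,R]$.

For $\eta\in C_c^\infty[0,R^2)$, put $\eta_\nu=r^{\nu+1/2}\eta(r^2)$. Take an integer $n\ge s$. Direct differentiation gives $A_\nu^n\eta_\nu\to A_0^n\eta_0$ in $L^2$, and hence $A_\nu^s\eta_\nu\to A_0^s\eta_0$. Passing to the limit in the equation for $v_\nu$, we get
$$\langle v,A_0^s\eta_0\rangle=\langle f,\eta_0\rangle.$$
The $\eta_0$ correspond to the radial test functions on the disc, so they are dense in the energy space. This identifies $v$.

**Summing over spherical harmonics.** Identify $L^2(\mathbb R^d)$ with $L^2(0,\infty)\otimes L^2(\mathbb S^{d-1})$ through $f\mapsto r^{(d-1)/2}f(r\theta)$. On harmonics of degree $\ell$, the operator $-\Delta$ is $H_0$ with $z=(\ell+d/2-1)^2$. These numbers are the eigenvalues of
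$$Z=(d/2-1)^2-\Delta_\theta.$$

For a CM family $T$, let $T(Z)$ be the corresponding direct sum. If $f,g\ge0$, Bernstein's theorem gives a finite positive measure $\sigma$ with $\langle T(z)f,g\rangle=\int e^{-tz}\sigma(dt)$. For nonnegative functions $f_1,g_1$ on the sphere,
$$\langle T(Z)(f\otimes f_1),g\otimes g_1\rangle=\int\langle e^{-tZ}f_1,g_1\rangle\,\sigma(dt)\ge0.$$
Sums of such products are dense in the positive cone, so $T(Z)$ preserves positivity.

Thus $\mathbf K_s=\mathcal K_s(Z)$ preserves positivity, and (10) becomes
$$\langle G_{B_R}f,g\rangle=\int_{B_R}\mathbf K_sf\;\mathbf K_sg\,dx\tag{12}$$
for real $f,g$. For $R=\infty$ the left side is $\langle L^{-s}f,g\rangle$. This proves the non-strict inequalities of Theorem B.

**Strict positivity.** Let $s>1$, and let $0\le f\in L^2(B_R)$ be nonzero. The Green operator of order $s-1$ is positive definite. By (12), $\mathbf K_{s-1}f$ is not identically zero on $B_R$.

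For $t<r$, the kernel in (11) is a positive completely monotone function of $z$. It tends to zero as $z\to\infty$, because $h_+\ge\sqrt z$. Its representing measure is therefore nonzero and has no atom at zero.

The heat kernel of the sphere is strictly positive. Hence $\mathbf K_sf=\mathcal J_{s-1}(Z)\mathbf K_{s-1}f$ is positive a.e. on $\{|x|>r_f\}$ for some $r_f<R$. By (12), $\langle G_{B_R}f,g\rangle>0$ for all nonzero nonnegative $f,g\in L^2(B_R)$. So $G_{B_R}f>0$ a.e. in $B_R$. ∎

## 6. Proof of Theorem B for $d=1$

Take $\nu=1/2$, and write $\varphi=\varphi_s$ and $\chi=\chi_-$. Put
$$\beta=-\frac{\chi'}\chi=\frac{b_1'}{2b_0}.$$
By (7), $\beta\sim s/r$ at zero and $\beta=O(r^{-2})$ at infinity. So $\chi$ has a finite positive limit at infinity, and $\chi'\to0$.

**The sign of $\beta$.** From $\mathcal R_0b_0=\mathcal R_{-1}b_1=0$ we get
$$rV'+2V=-2b_1'=-4b_0\beta.$$
If $\beta$ were negative somewhere, $\chi'$ would have a positive interior maximum. Since $\chi''=V\chi$, we would have $V=0$, $V'\le0$ and $\beta<0$ at that point. This contradicts the identity. Thus $\beta\ge0$. Since $\beta$ is analytic, $\beta>0$ a.e.

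**Even and odd functions.** The map $k\,\mathcal U_0$ is the sine transform. By Lemma 5, $k\,\mathcal U_s$ maps $L^2(0,R)$ onto the sine transforms of the odd elements of $\widetilde H^s(-R,R)$.

Let $\mathcal A$ be the closure of $d/dr+\beta$ on $C_c^\infty(0,\infty)$. Then $H_s=\mathcal A^*\mathcal A$ has trivial kernel. So does $\mathcal A^*$, since $1/\chi\notin L^2$. Hence $\mathcal A=O\sqrt{H_s}$ with $O$ unitary.

Put $\psi=\varphi'+\beta\varphi$. The transform
$$\mathcal Vg=\int g\psi\,dr=\mathcal U_s\mathcal A^*g=k\,\mathcal U_sO^*g$$
extends from $C_c^\infty$ to a unitary map onto $L^2((1+k^2)^sdk)$.

We claim that $\mathcal V$ maps $L^2(0,R)$ onto the Fourier transforms of the even elements of $\widetilde H^s(-R,R)$. For $g\in C_c^\infty(0,R)$, we have $\mathcal Vg\in PW_R$. Conversely, let $F$ be the Fourier transform of an even function in $C_c^\infty(-R,R)$, and let $g=\mathcal V^{-1}F$. By Lemma 5, $\mathcal A^*g=\mathcal U_s^{-1}F$ vanishes on $(R,\infty)$. There $g$ is a square-integrable multiple of $1/\chi$, so it is zero. Density proves the claim.

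**Positivity.** The functions $E_\pm(r,k)=\psi(r,k^2)\pm ik\varphi(r,k^2)$ satisfy
$$E_\pm'=\pm ikE_\pm+\beta E_\mp,\qquad \frac{E_\pm(r,k)}{\psi(r,0)}\to1\quad(r\to0).$$
This is a Krein system, of the kind that governs Kac's telegraph process.

Solve it from $r=\delta$ with both initial values equal to $\psi(\delta,0)>0$. Since $\beta\ge0$, Duhamel iteration expresses the solutions as Fourier transforms of positive measures on $[-r,r]$. By Gronwall's inequality, for fixed $r,k$ they differ from $E_\pm$ by at most
$$o(1)\,\psi(\delta,0)\exp\int_\delta^r\beta=o(1)\,\psi(r,0)\qquad(\delta\to0).$$
Hence $E_\pm(r,k)=\int e^{iky}\sigma_r^\pm(dy)$, where the $\sigma_r^\pm$ are positive measures on $[-r,r]$.

Combining the even and odd isometries, as in (10), gives
$$\langle G_{B_R}f,g\rangle=\frac\pi2\sum_\pm\int_0^R\Big(\int f\,d\sigma_r^\pm\Big)\Big(\int g\,d\sigma_r^\pm\Big)dr$$
for real $f,g\in C_c(\mathbb R)$ and $0<R\le\infty$. The non-strict inequalities follow by density.

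By Duhamel's formula, $\sigma_r^+$ dominates the mixture of the translates of $\sigma_\delta^-$ by $r+\delta-2t$, with weight $\beta(t)\,dt$ on $(\delta,r)$. This mixture has an a.e. positive density on $\{|y|<r-2\delta\}$. Since $\delta$ is arbitrary, $G_{B_R}$ dominates an integral operator whose kernel is positive a.e. on $B_R\times B_R$. ∎

## 7. Complement: half-spaces for all orders

The Green function formula of [BMR] for $\mathbb H=\{x_d>0\}$ also holds for every $s>0$:
$$G_{\mathbb H}(x,y)=\frac{2^{1-2s}m^{d/2}}{(2\pi)^{d/2}\Gamma(s)^2}\int_0^{4x_dy_d}t^{s-1}\,\frac{K_{d/2}\big(m\sqrt{|x-y|^2+t}\big)}{(|x-y|^2+t)^{d/4}}\,dt.$$
This needs only classical Wiener–Hopf factorisation. Take the tangential Fourier transform and put $\kappa=(m^2+|\xi'|^2)^{1/2}$. By the Paley–Wiener theorem, $(\kappa+\partial_d)^{-s}$ maps $L^2(\mathbb H)$ isometrically onto $\widetilde H^s(\mathbb H)$. As in (10), the transformed Green kernel is
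$$\frac1{\Gamma(s)^2}\int_0^{\min(x_d,y_d)}\big[(x_d-r)(y_d-r)\big]^{s-1}e^{-\kappa(x_d+y_d-2r)}\,dr.$$
Substitute $t=4(x_d-r)(y_d-r)$. The formula follows because $e^{-\kappa w}/w$ is the transform of $2(m/2\pi)^{d/2}\varrho^{-d/2}K_{d/2}(m\varrho)$, where $\varrho^2=|x'|^2+w^2$ [BMR, §2].
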